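\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,23cm},centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\HH}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\MS}{M\hspace{-.1em}S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Homogenization of crack growth with soft inclusions]
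{Homogenization of quasistatic crack growth\\ in brittle composites with soft inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent{\bf Abstract.}
We determine the effective evolution of a brittle composite with soft periodic inclusions, when the cracks are irreversible at microscopic level and their path is free. The limit is a cohesive model with elastic unloading, whose internal variables obey a local law given by periodic cell problems. The description is exact: the solutions of the model are precisely the limits of the quasistatic evolutions of the composite, if errors vanishing with the period are allowed.
\end{minipage}
\end{center}
\bigskip

\section{Introduction}

\noindent
This paper deals with the growth of cracks in a brittle matrix that contains soft inclusions. A crack can cut the matrix and leave some inclusions unbroken. These act as elastic bridges between its faces, and they fail only when the faces are pulled further apart. The path chosen at a small opening cannot be undone, so the energy spent at a point depends on how that point has been loaded.

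We work in the variational theory of Francfort and Marigo \cite{FM}, with a scalar displacement in dimension $n\ge2$. The inclusions have period $\e$ and elastic modulus $\e$, and the toughness is one everywhere. Barchiesi, Lazzaroni and Zeppieri \cite{BLZ} proved that, along subsequences, the energies $\Gamma$-converge to a cohesive functional $F$, whose surface density $g(s,\nu)$ depends on the opening $s$. Barchiesi \cite{Bar} then showed that $F$ misses the toughening. In his chessboard geometry a horizontal crack has $g=1$ for large $s$. Yet if it is first opened slightly and then widely, without healing at microscopic level, it costs at least about $1/2+1/\sqrt2$. He left open the problem of finding an effective model that combines $\Gamma$-convergence with microscopic irreversibility. Our purpose is to construct this model, for any periodic arrangement of well-separated inclusions and with no restriction on the crack.

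At time $t$, each point $x$ of the macroscopic crack $\Gamma$ carries two internal variables. The number $a_t(x)$ is the area of microscopic crack per unit macroscopic area. The function $\gamma_t(x,s)$ is the least further energy needed to produce there an opening $s$. Apart from the loading term, the energy is
\[
\int_\Om f(\nabla u)\dx+\int_\Gamma\bigl(a_t+\kappa_t[u]^2\bigr)\,\mathrm d\HH^{n-1},
\qquad \kappa_t(x):=\lim_{s\to0^+}\frac{\gamma_t(x,s)}{s^2},
\]
where $\kappa_t$ is the stiffness of the surviving bridges. The evolution is governed by global minimality, by the energy balance, and by a local constraint. The constraint says that the history of $(a_t,\gamma_t)$ at $x$ is a limit of those produced by \emph{increasing families of periodic cracks} in the unscaled composite, with the matrix made rigid. It depends only on the normal to $\Gamma$ and on the geometry of the inclusions.

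We prove that the evolutions of the composite converge, up to subsequences and at every time, to solutions of this model. Conversely, every solution is the limit of evolutions that satisfy minimality and energy balance up to vanishing errors. We also derive the mechanical behavior of the solutions. Below the largest opening reached so far the response is linear and nothing is dissipated, so there is no fatigue. At the largest opening, the stiffness degrades according to a Griffith law. These results are collected in the Main Theorem of the last section.

The closest earlier work on evolutions is that of Giacomini and Ponsiglione \cite{GP}. When the moduli are bounded away from zero, they show that the limit is again a brittle evolution. From them we take the idea of describing a sequence of cracks through the $\Gamma$-limit of the energies in which these cracks are free of charge. Crismale and Friedrich \cite{CF} use such limits, with densities depending on the opening, to prove existence for a given cohesive model whose memory is the maximal opening. As they do, we draw the lower energy inequality from minimality for the $\Gamma$-limit. Our local law is an analogue of the locality of the $G$-closure \cite{R}, and our converse is a reverse approximation in the sense of \cite{MR}.

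The main new point is the identification of the local law. We cut a small cube out of an arbitrary microscopic crack and repeat it periodically. We then have to show that the periodic crack is neither stronger nor weaker than the original one, even against competitors with arbitrarily large periods. The key tool is a way of making the matrix rigid, and the displacement finite-valued there, at a cost that is uniform with respect to the crack. Rounding a function by the coarea formula is classical (see \cite{BDV}). Here the rounding must be matched to the inclusions, and this is a borderline problem because of the scaling of the energy.

\section{Setting of the problem and presentation of the results}

\noindent
Let $\Om\subset\R^n$ be open, bounded and Lipschitz. We write $\HH$ for $\HH^{n-1}$ and follow \cite{AFP} for $SBV$ functions. Thus $S_v$, $\nu_v$ and $[v]$ are the jump set, its normal and the jump of $v$. The space $SBV^2(A)$ consists of the $v\in SBV(A)$ for which
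\[
\MS(v,A):=\int_A|\nabla v|^2\dx+\HH(S_v\cap A)
\]
is finite, and $X(A):=SBV^2(A)\cap L^\infty(A)$. Inclusions between jump sets and cracks are meant up to $\HH$-null sets, and ``rectifiable'' means Borel and countably $\HH$-rectifiable. We denote by $Q^\nu_\rho(x)$ an open cube with center $x$, side $\rho$ and a face normal to $\nu$, and we set $u_s^{x,\nu}:=s\chi_{\{(y-x)\cdot\nu>0\}}$. All $\Gamma$-limits are taken in $L^1$ (see \cite{DM}).

\step{The composite.}
Let $D\subset\R^n$ be a $\Z^n$-periodic union of \emph{inclusions} $I$, finitely many up to integer translations. We assume that $I=\Psi_I(\overline B_1)$, where $\Psi_I$ is bi-Lipschitz on the ball $B_2$ and depends periodically on $I$, and that the sets $U_I:=\Psi_I(B_2)$ are pairwise disjoint. The \emph{matrix} $P:=\R^n\setminus D$ is connected and has Lipschitz boundary. The geometries of \cite{Bar,BLZ} are of this kind. Unless otherwise stated, the constants $c,C>0$ depend only on the geometry.

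For $\e\in(0,1)$, a Borel set $K$ (the existing crack) and $v\in SBV^2(A)$ we set
\[
E_\e(v,A):=\int_{A\cap\e P}|\nabla v|^2\dx+\e\int_{A\cap\e D}|\nabla v|^2\dx,\qquad
F_\e(v,A;K):=E_\e(v,A)+\HH(S_v\cap A\setminus K),
\]
and $F_\e:=+\infty$ elsewhere in $L^1(A)$. We omit $A$ if $A=\Om$, and $K$ if $K=\emptyset$. These functionals are even, are invariant under addition of constants, and decrease under truncation. For $\lambda\ge1$ and $K\subset K'$,
\begin{equation}\label{basic}
\begin{gathered}
F_\e(v,A;K)\le F_\e(\lambda v,A;K)\le\lambda^2F_\e(v,A;K),\\
F_\e(v,A;K')\le F_\e(v,A;K)\le F_\e(v,A;K')+\HH(A\cap K'\setminus K).
\end{gathered}
\end{equation}
From now on $(\e_k)$ is a sequence tending to zero.

We use the following result on perforated domains (\cite{BF}; see also \cite{CS,FGP}). Let $A$ be bounded and Lipschitz, and let $(v_k)$ be bounded in $L^\infty$ with $\MS(v_k,A\cap\e_kP)$ bounded. Then, along a subsequence, $\|v_k-v\|_{L^1(A\cap\e_kP)}\to0$ for some $v\in X(A)$, and
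\begin{equation}\label{perf}
\liminf_k\MS(v_k,A\cap\e_kP)\ge\int_Af(\nabla v)\dx+c\,\HH(S_v\cap A),
\end{equation}
where $f$ is the positive definite quadratic form
\[
f(\xi):=\min\Bigl\{\int_{(0,1)^n\cap P}|\xi+\nabla\varphi|^2\,\mathrm dy\colon\varphi\in H^1_{\rm loc}(P)\text{ periodic}\Bigr\}.
\]
If $F_{\e_k}(v_k,A)$ is bounded, the convergence holds in $L^1(A)$. Indeed, on each periodicity cell in $A$ replace $v_k$ by its mean over the matrix. The new functions tend to $v$ in $L^1_{\rm loc}(A)$, and by Poincar\'e's inequality the error is at most $C\e_k|Dv_k|(A)=O(\sqrt{\e_k})$. Hence \emph{sequences bounded in $L^\infty$ and in energy are precompact in $L^1$}.

As in \cite{AB}, the body is loaded through an elastic foundation:
\[
L_t(v):=\int_\Om b\,|v-\bar u(t)|^2\dx,\qquad t\in[0,T].
\]
Here $b\in L^\infty(\Om)$ is positive a.e., $\bar u\in W^{1,1}(0,T;L^2(\Om))$ and $|\bar u|\le M$. We write $\dot L_t(v):=\partial_tL_t(v)$.

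\begin{definition}\label{micro}
Let $K_k(t)\subset\Om$ be Borel sets increasing in $t$. Let $u_k(t)\in X(\Om)$ be measurable in $t$ with values in $L^2$, with $|u_k|\le M$ and $S_{u_k(t)}\subset K_k(t)$. The pairs $(u_k,K_k)$ are \emph{almost evolutions} if, for every $t$, as $k\to\infty$,
\begin{gather}
E_{\e_k}(u_k(t))+L_t(u_k(t))\le\inf_v\bigl\{F_{\e_k}(v;K_k(t))+L_t(v)\bigr\}+o(1),\label{A1}\\
E_{\e_k}(u_k(t))+L_t(u_k(t))+\HH(K_k(t))\le\min(F_{\e_k}+L_0)+\int_0^t\dot L_\tau(u_k(\tau))\dtau+o(1).\label{A2}
\end{gather}
\end{definition}

The quasistatic evolutions of an initially sound body, in the sense of \cite{DFT,FL}, satisfy these conditions with no error. Incremental solutions with any vanishing time step are almost evolutions as well. To construct them, at each node $t_i$ of a partition minimize $F_{\e_k}(\cdot\,;K^{i-1})+L_{t_i}$ by the direct method, call $u^i$ a minimizer, and set $K^i:=K^{i-1}\cup S_{u^i}$, starting from the empty set. Keep $(u^i,K^i)$ on $[t_i,t_{i+1})$. Then \eqref{A1} follows from minimality and the continuity of $\bar u$, and \eqref{A2} follows by testing each problem with the previous solution.

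\step{The cell problems.}
A unit vector $\nu$ is \emph{rational} if it belongs to $\mathbb Q^n$. Such vectors are dense, and for each of them there is a rational orthogonal matrix $O$ with $Oe_n=\nu$. Cubes with a rational normal will be oriented by $O$. An object is \emph{$\nu$-periodic} if it is invariant under $\nu^\perp\cap q\Z^n$ for some $q\in\N$. For a measure $\sigma$ that is periodic along $\nu^\perp$ and is carried by a slab parallel to $\nu^\perp$, we denote by
\[
\av\sigma:=\lim_{R\to\infty}R^{1-n}\sigma(Q^\nu_R(0))
\]
its mass per unit area. For a function $\varphi$ and a set $S$ we put $\av\varphi:=\av{\varphi\,\mathrm dy}$ and $\av S:=\av{\HH\res S}$.

A \emph{periodic crack} is a $\nu$-periodic Borel subset $K$ of such a slab with $\alpha(K):=\av K<\infty$. A \emph{profile} of height $s>0$ is a $\nu$-periodic $v\in SBV^2_{\rm loc}(\R^n)$ with $0\le v\le s$, equal to $0$ below some slab and to $s$ above it. It is \emph{rigid} if $\nabla v=0$ a.e.\ in $P$. We define
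\begin{equation}\label{cell}
\gamma_K(s):=\inf\bigl\{\av{|\nabla w|^2}+\av{S_w\setminus K}\colon w\text{ rigid profile of height }s\bigr\},
\end{equation}
and we write $g(s,\nu)$ for this quantity when $K=\emptyset$. For $\lambda\ge1$, the function $\gamma=\gamma_K$ satisfies
\begin{equation}\label{scal}
0\le\gamma\le1,\qquad\gamma(s)\le\gamma(\lambda s)\le\lambda^2\gamma(s).
\end{equation}
Moreover $\gamma_{K'}\le\gamma_K\le\gamma_{K'}+\alpha(K')-\alpha(K)$ if $K\subset K'$.

\begin{definition}
The \emph{constitutive set} $\CC_N$ consists of the finite limits $(\nu;a_1,\gamma_1,\dots,a_N,\gamma_N)$ of sequences
\[
\bigl(\nu_j;\alpha(K_j^1),\gamma_{K^1_j},\dots,\alpha(K_j^N),\gamma_{K^N_j}\bigr),
\]
where $K^1_j\subset\dots\subset K_j^N$ are periodic cracks with rational normal $\nu_j$. The functions are required to converge pointwise on $(0,\infty)$.
\end{definition}

We shall often use the following operation. Let $z$ be a $BV$ function with finitely many values on the collar $U_I\setminus I$, and let $p$ be the area of its jump set there. Let $z_I$ be the value taken on the largest part of the collar. By the relative isoperimetric inequality, the rest of the collar has volume at most $C\min\{1,p^{n/(n-1)}\}$. By Fubini's theorem there is $\ell\in(1,3/2)$ such that setting $z:=z_I$ on $\Psi_I(B_\ell)$ creates new jumps of area at most
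\begin{equation}\label{fill}
C\min\{1,p^{n/(n-1)}\}.
\end{equation}
We call this \emph{filling} the inclusion. For periodic functions all such choices are made periodically.

\begin{lemma}\label{round}
Given $s>0$ and $\eta\in(0,1)$, there are $\delta,C_{s,\eta}>0$ with the following property. For every profile $v$ of height $s$ there is a rigid profile $w$ of height $s$, with values in $\delta\Z$ a.e.\ in $P$, such that
\[
\av{|\nabla w|^2}+\av{S_w\setminus S_v}\le(1+\eta)\av{\chi_D|\nabla v|^2}+\eta\av{S_v}+C_{s,\eta}\av{\chi_P|\nabla v|}.
\]
\end{lemma}

\begin{proof}
\emph{We round $v$ in the matrix and in a thin layer inside the inclusions. The thickness of the layer is chosen at a scale where the elastic energy does not concentrate.}

Let $\tau,\zeta\in(0,1)$ and $J\ge4$ be parameters, with $1/\zeta$ a power of $2$ and $J$ a power of $4$. Call $I$ \emph{active} if $\HH(S_v\cap U_I)>\tau$. The number $n_a$ of active inclusions per unit area is at most $\av{S_v}/\tau$. Put $e:=\av{\chi_D|\nabla v|^2}$, and let $N_h$ be the union of the layers $\Psi_I(\overline B_1\setminus\overline B_{1-h})$ over the active $I$. For one of the values $h=J^{-1},\dots,J^{-J}$, the set $N_h\setminus N_{h/J}$ carries elastic energy at most $e/J$. H\"older's inequality on this set and on $N_{h/J}$ gives
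\[
\av{\chi_{N_h}|\nabla v|}\le C(n_a\,e\,h/J)^{1/2}.
\]
Let $\delta':=s\zeta\sqrt h$, so that $s/\delta'$ is an integer. For $\theta\in(0,1)$ set $z:=\delta'\lfloor v/\delta'+\theta\rfloor$. By the coarea formula we can choose $\theta$ so that $z\in SBV_{\rm loc}$ and
\begin{equation}\label{coarea}
\av{S_z\cap(P\cup N_h)\setminus S_v}\le\frac1{\delta'}\av{\chi_{P\cup N_h}|\nabla v|}
\le\frac1{\delta'}\av{\chi_P|\nabla v|}+\frac C{s\zeta}\Bigl(\frac{n_ae}J\Bigr)^{1/2}.
\end{equation}
Start with $w:=z$ in $P$. In each active inclusion set $w:=\psi z+(1-\psi)v$, where
\begin{equation}\label{psi}
\psi(\Psi_I(y)):=\max\{0,1-(1-|y|)/h\}.
\end{equation}
Fill all the other inclusions. The result is a rigid profile of height $s$.

Since $|z-v|\le\delta'$, we have $|\nabla w|\le|\nabla v|+\delta'|\nabla\psi|$ in the active inclusions. Hence
\[
\av{|\nabla w|^2}\le(1+\eta)e+C\eta^{-1}s^2\zeta^2n_a.
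\]
The jumps of $w$ outside $S_v$ are those counted in \eqref{coarea} and those created by filling. For an inactive inclusion write $p=p'+p''$, where $p'\le\tau$ is the part lying in $S_v$. Then \eqref{fill} is at most $C\tau^{1/(n-1)}p'+Cp''$. So filling costs at most $C\tau^{1/(n-1)}\av{S_v}$ plus a multiple of \eqref{coarea}.

Now use $n_a\le\av{S_v}/\tau$ and $2(n_ae)^{1/2}\le n_a+e$. Choose $\tau$ small, then $\zeta$ small, then $J$ large, independently of $v$. This gives the estimate with $2\eta$ in place of $\eta$, which is enough. All the possible $\delta'$ are multiples of $\delta:=s\zeta J^{-J/2}$.
\end{proof}

\begin{lemma}\label{small}
For every $\eta>0$ there is $\sigma>0$ such that $\gamma_K(\sigma)\le\gamma_K(s)+\eta(1+\alpha(K))$ for all periodic cracks $K$ and all $s>0$. Consequently, the convergence in the definition of $\CC_N$ is uniform on bounded subsets of $(0,\infty)$.
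\end{lemma}

\begin{proof}
Let $w$ be nearly optimal for $\gamma_K(s)$, so that $\av{S_w}\le\alpha(K)+2$. As $w$ is rigid, for a.e.\ $\lambda\in(0,s)$ the function $z:=\sigma\chi_{\{w>\lambda\}}$ is in $BV_{\rm loc}$ and $S_z\cap P\subset S_w$. Fill the inclusions for which $\HH(S_w\cap U_I)\le\tau$.

In each of the others use polar coordinates through $\Psi_I$. Let $p(\ell)$ be the perimeter of the slice of $\{w>\lambda\}$ on the sphere of radius $1+\ell$. Then $\int_0^1p(\ell)\,\mathrm d\ell\le C\HH(S_w\cap U_I)$. Given $h\in(0,1/4)$, we can therefore find a good slice with $\ell\in(h,1/2)$ and
\[
\ell\,p(\ell)\le C\,\HH(S_w\cap U_I)/|\log2h|.
\]
For radii between $1-h$ and $1+\ell$, redefine $z$ by extending this slice along the rays. This creates jumps of area at most $C\ell p(\ell)$. Inside $I$, multiply by the cut-off \eqref{psi}. We obtain a rigid profile of height $\sigma$, and so
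\[
\gamma_K(\sigma)\le\av{S_w\setminus K}+C\Bigl(\tau^{1/(n-1)}+\frac1{|\log2h|}+\frac{\sigma^2}{h\tau}\Bigr)\av{S_w}.
\]
Choose $\tau$ and $h$, and then $\sigma$. By this estimate and \eqref{scal}, the functions $\gamma_K$ with $\alpha(K)$ bounded are equicontinuous up to $s=0$.
\end{proof}

\step{The limit of a cracked composite.}
We shall see that $g(s,\cdot)$ extends continuously to the sphere. The energy of the sound material is then
\[
F(v,A):=\int_Af(\nabla v)\dx+\int_{S_v\cap A}g(|[v]|,\nu_v)\dH .
\]
A \emph{state} is a triple $(\Gamma,a,\gamma)$. Here $\Gamma\subset\Om$ is rectifiable with normal $\nu_\Gamma$, $a\in L^1(\Gamma;\HH)$, and $\gamma(x,s)$ is a Borel function such that, for a.e.\ $x\in\Gamma$, $\gamma(x,\cdot)$ satisfies \eqref{scal} and
\begin{equation}\label{relief}
0\le r(x,s):=g(s,\nu_\Gamma(x))-\gamma(x,s)\le a(x).
\end{equation}
The energy of the state is
\begin{equation}\label{G}
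G(v,A):=F(v,A)-\int_{S_v\cap A\cap\Gamma}r(x,|[v]|)\dH,\qquad v\in X(\Om).
\end{equation}
Thus $G$ is obtained from $F$ by replacing $g$ with $\gamma$ on $\Gamma$. We set $F=G=+\infty$ on $L^\infty(\Om)\setminus X(\Om)$.

Every finite measure $\mu$ on $\overline\Om$ can be written as $a\HH\res\Gamma+\mu'$, with $\Gamma\subset\Om$ rectifiable and $\mu'$ singular with respect to $\HH\res\Sigma$ for every $C^1$ hypersurface $\Sigma\subset\Om$. To see this, choose $\Gamma$ so as to maximize the mass of the first term. We call $a\HH\res\Gamma$ the \emph{rectifiable part} of $\mu$. The set $\Gamma$ can always be enlarged, with $a=0$ on the new portion.

We write $K_k\to(\mu,G)$ if $\HH\res K_k$ converges weakly$^*$ to $\mu$ on $\overline\Om$ and $F_{\e_k}(\cdot\,;K_k)$ $\Gamma$-converges to $G$ at every bounded function. For $K_k=\emptyset$, the existence of a cohesive limit along subsequences is due to \cite{BLZ}.

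\begin{theorem}\label{static}
The function $g(s,\cdot)$ has a $1$-Lipschitz extension to the sphere, and $c\le g\le1$. Moreover:
\begin{itemize}
\item[(i)] Let $K_k\subset\Om$ be Borel sets with $\sup_k\HH(K_k)<\infty$. Along a subsequence $K_k\to(\mu,G)$, where $G$ is the energy of a state $(\Gamma,a,\gamma)$ and $a\HH\res\Gamma$ is the rectifiable part of $\mu$. The $\Gamma$-convergence also holds on every open $A\subset\Om$, at every $v\in X(\Om)$. In particular, $F_{\e_k}$ $\Gamma$-converges to $F$.
\item[(ii)] Let $K$ be a periodic crack with normal $\nu$, and let $K_k=\Om\cap\e_k(K+y_k)$ with $y_k\in\Z^n$ and $\e_ky_k\to x_0$. Then the state is given by $\Gamma=\Om\cap(x_0+\nu^\perp)$, $a=\alpha(K)$, $\gamma=\gamma_K$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. Integral representation.}
By truncation, recovery sequences for a bounded function can be taken uniformly bounded. Joining two functions with a cut-off creates no jump outside their jump sets, and the moduli are at most one. So the usual fundamental estimate holds, uniformly in $\e$ and $K$, with the squared $L^2$ distance as remainder. Also $F_\e(\cdot,A;K)\le\MS(\cdot,A)$. The localization method \cite[Chapters 14--18]{DM} then gives a subsequence along which the $\Gamma$-limit $G(v,A)$ exists for all open $A$ and all $v\in X(\Om)$, and is a measure in $A$. By \eqref{perf} and \eqref{basic}, the limit on $\Om$ is infinite on $L^\infty\setminus X(\Om)$. We may also assume that $\HH\res K_k$ converges to some $\mu$, and that the same conclusions hold for the empty cracks, with a limit $F^*$.

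Extend $G$ to $SBV^2(\Om)$ as the supremum over truncations, and set
\[
G_1(v,A):=G(v,A)+\int_A|\nabla v|^2\dx+\int_{S_v\cap A}(1+|[v]|)\dH .
\]
This functional is local, $L^1$-lower semicontinuous, and a measure in $A$. It is invariant under addition of constants, and it lies between once and twice the sum of the two integrals. By \cite[Theorem 1]{BFLM} it is therefore an integral functional. Its densities at $x$ are the upper limits, as $\rho\to0$, of the infima of $G_1$ on cubes of side $\rho$ around $x$. For the bulk density the boundary datum is affine and one divides by $\rho^n$; for the surface density the datum is $u_s^{x,\nu}$ and one divides by $\rho^{n-1}$. Subtracting the added terms,
\[
G(v,A)=\int_Af_G(x,\nabla v)\dx+\int_{S_v\cap A}g_G(x,[v],\nu_v)\dH .
\]
The functional $G_1$ is even and satisfies the first line of \eqref{basic}. The formula for the densities then shows that $g_G(x,\cdot,\nu)$ is even, and continuous away from zero, for every $x$ and $\nu$.

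\step{Step 2. The bulk density.}
Extend the minimizer $\varphi$ for $f(\xi)$ to a periodic $H^1_{\rm loc}$ function on $\R^n$. The sequence $\xi\cdot x+\e_k\varphi(x/\e_k)$ shows that $G(\xi\cdot x,A)\le f(\xi)|A|$ on cubes. Hence $f_G\le f$. Conversely, \eqref{perf} applied to $\lambda v$ gives, on cubes and for $\lambda\ge1$,
\[
\lambda^2\int_Af(\nabla v)\dx\le\lambda^2G(v,A)+\mu(\overline A).
\]
Divide by $\lambda^2$, let $\lambda\to\infty$, and differentiate with respect to the Lebesgue measure. We get $f_G(x,\nabla v)=f(\nabla v)$ a.e.

\step{Step 3. The surface density.}
By periodicity $F^*$ is translation invariant, so its surface density $g^*(s,\nu)$ does not depend on $x$. By \eqref{perf}, $c\le g^*\le1$. Lower semicontinuity along faceted approximations of a hyperplane shows that the $1$-homogeneous extension of $g^*(s,\cdot)$ is convex. Being bounded by $|\nu|$, it is $1$-Lipschitz.

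By \eqref{basic} we have, as measures and for $\lambda\ge1$,
\[
G(v,\cdot)\le F^*(v,\cdot)\le G(v,\cdot)+\mu,\qquad G(v,\cdot)\le G(\lambda v,\cdot)\le\lambda^2G(v,\cdot).
\]
Apply this to $v=s\chi_E$, where $\partial E$ contains a piece of a given $C^1$ hypersurface $\Sigma$, and differentiate with respect to $\HH\res\Sigma$. Do so for rational $s$ and $\lambda$, and then use the continuity in $s$. We find that $g_G=g^*$ a.e.\ on $\Sigma\setminus\Gamma$, for all $s$. We also find that $\gamma(x,s):=g_G(x,s,\nu_\Gamma(x))$ satisfies \eqref{scal} and \eqref{relief}, with $g^*$ in place of $g$. Since a jump set is covered by countably many $C^1$ hypersurfaces, (i) will follow once we know that $g^*=g$.

\step{Step 4. Periodization.}
Let $Q=Q_\rho^\nu(x)\Subset\Om$ with $\nu$ rational, and let $q\in\N$ be such that $qO$ is an integer matrix. Dilating $\e_k$ and $K_k$ by factors that tend to one changes neither $\mu$ nor $G$ near $\overline Q$. So we may assume that $\rho\in\e_kq\N$. Set
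\begin{equation}\label{period}
\widetilde K_k:=\bigcup_{j\in\Z^{n-1}}\bigl((K_k\cap Q)+\rho O(j,0)\bigr),\qquad K_k^\#:=\e_k^{-1}\widetilde K_k .
\end{equation}
Then $K_k^\#$ is a periodic crack. Let $V\in X(\Om)$ satisfy $0\le V\le s$, $V=u_s^{x,\nu}$ near $\partial Q$, and $G(V,Q)+\mu(\overline Q)\le\Lambda\rho^{n-1}$. We claim that, for every $\eta\in(0,1)$,
\begin{equation}\label{upper}
\limsup_k\gamma_{K_k^\#}(s)\le\rho^{1-n}G(V,Q)+2\eta\Lambda+C_{s,\eta}(\Lambda\rho)^{1/2}.
\end{equation}
By the fundamental estimate and truncation, there is a recovery sequence for $V$ in $Q$ with values in $[0,s]$ and equal to $u_s^{x,\nu}$ near $\partial Q$, up to an arbitrarily small loss of energy. Repeat it periodically, extend it by $0$ and $s$, and rescale by $1/\e_k$. Apart from that loss and from terms $o(1)$, the resulting profiles $v_k$ satisfy
\[
\av{\chi_D|\nabla v_k|^2}+\av{S_{v_k}\setminus K_k^\#}\le\rho^{1-n}G(V,Q),\qquad
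\av{S_{v_k}}\le\Lambda,\qquad\av{\chi_P|\nabla v_k|}\le(\Lambda\rho)^{1/2}.
\]
The last bound is H\"older's inequality in $Q\cap\e_kP$. Lemma \ref{round} now gives \eqref{upper}.

\step{Step 5. The cell formula.}
Let $K_k$ be as in (ii), with $K$ possibly empty, and let $\Pi:=x_0+\nu^\perp$. Inside $\Om$ we have $\mu=\alpha(K)\HH\res\Pi$. If $w$ is a rigid profile of height $s$, the functions $w(\cdot/\e_k-y_k)$ tend to $u_s^{x_0,\nu}$. Using them as competitors gives $g_G(x,s,\nu)\le\gamma_K(s)$ a.e.\ on $\Pi$.

For the converse, let $x\in\Pi$ be a Lebesgue point of $g_G(\cdot,s,\nu)$. Apply Step 4 with $V=u_s^{x,\nu}$, choosing $q$ so that $K$ is invariant under $qO(\Z^{n-1}\times\{0\})$. Then $K_k^\#\subset K+y_k$, and so $\gamma_K\le\gamma_{K_k^\#}$. Let $\rho\to0$ and then $\eta\to0$ in \eqref{upper} to get $\gamma_K(s)\le g_G(x,s,\nu)$. For $K=\emptyset$ this shows that $g^*=g$ at rational normals. Hence $g^*$ is the continuous extension of $g$, and the proof is complete.
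\end{proof}

\begin{remark}\label{diag}
If $\HH(K_k)$ is bounded, $K_k\to(\mu,G)$ is equivalent to the convergence of countably many real numbers. These are the integrals of a dense family of continuous functions against $\HH\res K_k$, and the values $\inf_v\{F_{\e_k}(v;K_k)+p\|v-\varphi\|_{L^1}\}$, where $p\in\N$ and $\varphi$ runs in a countable subset of $L^\infty$ dense in $L^1$. Indeed, these values converge under $\Gamma$-convergence, by truncation and compactness, and they determine a lower semicontinuous functional. Therefore diagonal arguments are allowed.
\end{remark}

\step{The local law.}
The next lemma compares a state with a flat and homogeneous one.

\begin{lemma}\label{flat}
Let $(\Gamma,a_i,\gamma_i)$, $i=1,\dots,N$, be states, with $r_i$ and $G_i$ as in \eqref{relief} and \eqref{G}. For a.e.\ $x\in\Gamma$, every small $\eta>0$ and every $M'>0$, there is $\beta\in(0,\eta)$ with the following property. Let $|\nu-\nu_\Gamma(x)|<\beta$, $\rho<\beta$ and $Q=Q_\rho^\nu(x)$. Then there is a $C^1$ diffeomorphism $\Phi$ of $Q$, equal to the identity near $\partial Q$ and with $|D\Phi-\mathrm{Id}|\le\eta$, such that
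\begin{equation}\label{flatest}
|G_i(v\circ\Phi,Q)-G_i^\flat(v,Q)|\le C\eta\bigl(\MS(v,Q)+\rho^{n-1}\bigr)
\end{equation}
for all $i$ and all $v\in X(Q)$ with $|v|\le M'$. Here $\Pi:=x+\nu^\perp$, and in
\[
G_i^\flat(v,A):=F(v,A)-\int_{S_v\cap A\cap\Pi}r_i(x,|[v](y)|)\dH(y)
\]
the point $x$ is frozen.
\end{lemma}

\begin{proof}
Cover $\Gamma$, up to a null set, by countably many $C^1$ hypersurfaces $\Sigma$, and put $r_i=0$ outside $\Gamma$. By \eqref{scal}, $r_i(y,\cdot)$ extends to an element of the separable space $C([0,2M'])$. By the differentiation theorems, at a.e.\ $x\in\Gamma\cap\Sigma$ and for all integers $M'$,
\[
\int_{\Sigma\cap B_\rho(x)}\sup_{s\le2M'}|r_i(y,s)-r_i(x,s)|\dH(y)+\int_{(\Gamma\setminus\Sigma)\cap B_\rho(x)}a_i\dH=o(\rho^{n-1}).
\]
If $\beta$ is small, $\Sigma\cap Q$ is the graph over $\Pi$ of a function $\varphi$ for which $|\nabla\varphi|$ and $|\varphi|/\rho$ are much smaller than $\eta^2$. Let $\chi\in C_c^\infty(Q)$ equal one on $Q':=Q^\nu_{(1-\eta)\rho}(x)$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/(\eta\rho)$. Set $\Phi(y):=y-\chi(y)\varphi(y')\nu$, where $y'$ is the projection of $y$ on $\Pi$. Then $\Phi$ maps $\Sigma\cap Q'$ onto $\Pi\cap Q'$, and the remaining parts of $\Sigma\cap Q$ and $\Pi\cap Q$ have area at most $C\eta\rho^{n-1}$. Since $0\le r_i\le\min\{1,a_i\}$, the terms containing $r_i$ in \eqref{flatest} differ by at most $C\eta\rho^{n-1}$. Finally $|F(v\circ\Phi,Q)-F(v,Q)|\le C\eta\MS(v,Q)$, because $f$ is quadratic and $g$ is Lipschitz in $\nu$.
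\end{proof}

We say that states $(\Gamma,a_i,\gamma_i)$, $i=1,\dots,N$, form an \emph{admissible chain} if
\[
\bigl(\nu_\Gamma(x);a_1(x),\gamma_1(x,\cdot),\dots,a_N(x),\gamma_N(x,\cdot)\bigr)\in\CC_N\qquad\text{for $\HH$-a.e.\ }x\in\Gamma .
\]
The next two theorems show that this pointwise condition is all that remains of microscopic irreversibility.

\begin{theorem}\label{local}
Let $K_k^1\subset\dots\subset K_k^N$ and $K_k^i\to(\mu_i,G_i)$. Let $\Gamma$ carry the rectifiable part of $\mu_N$. Then the corresponding states $(\Gamma,a_i,\gamma_i)$ form an admissible chain.
\end{theorem}

\begin{proof}
Fix $x\in\Gamma$ at which Lemma \ref{flat} applies and at which the blow-up of each $\mu_i$ is $a_i(x)\HH\res\nu_\Gamma(x)^\perp$. Almost every $x$ has these properties. In this proof $C$ may depend on $a_N(x)$. Fix $\eta>0$ and a finite set of openings $s$, and let $M'$ be the largest one. Choose a rational $\nu$ close to $\nu_\Gamma(x)$, and then a small cube $Q=Q_\rho^\nu(x)$, so that Lemma \ref{flat} holds and
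\[
\mu_N(\partial Q)=0,\qquad|\rho^{1-n}\mu_i(Q)-a_i(x)|\le\eta,\qquad C_{s,\eta}\,\rho^{1/2}\le\eta .
\]
The periodic cracks $K_k^{i,\#}$ given by \eqref{period} increase with $i$, and $\alpha(K_k^{i,\#})\to\rho^{1-n}\mu_i(Q)$. We shall prove that
\begin{equation}\label{goal}
|\gamma_{K_k^{i,\#}}(s)-\gamma_i(x,s)|\le C\eta\qquad\text{for large }k.
\end{equation}
A diagonal choice then gives convergence at all rational $s$, hence at all $s$ by \eqref{scal}, and the theorem follows. We fix $i$ and $s$, drop the index $i$, and write $u_s:=u_s^{x,\nu}$.

\step{Step 1. The bound from above.}
By \eqref{flatest} and the Lipschitz continuity of $g$,
\begin{equation}\label{us}
|\rho^{1-n}G(u_s\circ\Phi,Q)-\gamma(x,s)|\le C\eta .
\end{equation}
So \eqref{upper}, with $V=u_s\circ\Phi$, gives one half of \eqref{goal}.

\step{Step 2. From a microscopic competitor to a macroscopic one.}
\emph{The period of an optimal profile may contain an unbounded number of copies of $Q$. We therefore use the $\Gamma$-convergence box by box, and we join the pieces by means of the finiteness of their values.}

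Let $Q_j:=Q+\rho O(j,0)$. By Theorem \ref{static}, and since $\mu(\partial Q)=0$, the functionals $F_{\e_k}(\cdot,\cdot\,;\widetilde K_k)$ $\Gamma$-converge on bounded sets to a functional $\widetilde G$. In each $Q_j$ this is a translate of $G$, and outside their union it coincides with $F$.

Take a nearly optimal profile for $\gamma_{K_k^\#}(s)$, apply Lemma \ref{round} to it, and scale it back by $\e_k$. We obtain a periodic function $w_k$ whose values on $\e_kP$ lie in a finite set $Z\subset[0,s]$ independent of $k$. The measure $\mathcal F_k:=F_{\e_k}(w_k,\cdot\,;\widetilde K_k)$ satisfies
\[
\av{\mathcal F_k}\le\gamma_{K_k^\#}(s)+C\eta .
\]
Filling all the inclusions gives a $Z$-valued function $z_k$ with $\av{S_{z_k}}\le C\av{S_{w_k}}\le C$. It agrees with $w_k$ on an $\e_k$-periodic set of fixed positive density. The measure $e_k:=\mathcal F_k+\HH\res\widetilde K_k+\HH\res S_{z_k}$ satisfies $\av{e_k}\le C$.

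Fix an integer $J\ge1/\eta$. Group the cells of the grid generated by $Q$ into half-open cubes $Y$ of side $J\rho$, and let $Y^+$ be the concentric open cube of side $(J+2)\rho$. We regard $w_k$ as periodic with a period multiple of $J\rho$, and we understand sums over $Y$ per unit area. Among the $J$ diagonal shifts of the grouping there is one for which $\sum_Ye_k(Y^+\setminus Y)\le C/J$.

Let $\omega>0$. We claim that, for large $k$, each $Y$ admits a $Z$-valued $V_Y\in X(Y^+)$ with
\begin{equation}\label{box}
\widetilde G(V_Y,Y^+)\le\mathcal F_k(Y^+)+\omega\,e_k(Y^+),\qquad|\{V_Y\ne z_k\}\cap Y^+|\le\omega\,e_k(Y^+).
\end{equation}
Let $\tau>0$ be small, depending on $\omega$, $J$ and $\rho$. If $e_k(Y^+)>1/\tau$, take $V_Y=0$. If $e_k(Y^+)<\tau$, take the value of $z_k$ that occupies the largest volume. By the relative isoperimetric inequality the mismatch is at most $Ce_k(Y^+)^{n/(n-1)}\le\omega e_k(Y^+)$.

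Suppose that \eqref{box} fails, along a subsequence, for some cubes with $\tau\le e_k(Y^+)\le1/\tau$. The cubes $Y^+$ that meet the row of the $Q_j$ are translates of finitely many, by vectors that preserve $\e_kP$ and $\widetilde K_k$. The others do not meet $\widetilde K_k$, and they differ by vectors of $\e_k\Z^n$. So we may assume that the cube is fixed. Along a further subsequence $w_k$ and $z_k$ converge in $L^1(Y^+)$. The two limits coincide, because the functions agree on a periodic set of positive density. The common limit $V$ is $Z$-valued, $|\{V\ne z_k\}\cap Y^+|\to0$, and $\widetilde G(V,Y^+)\le\liminf_k\mathcal F_k(Y^+)$. Then $V_Y=V$ satisfies \eqref{box} for large $k$, a contradiction. The claim is proved.

Choose the $V_Y$ periodically. For $\xi\in O(0,\rho)^n$ set $V:=V_Y$ on $Y+\xi$. New jumps appear only on the faces of the shifted cubes, where two adjacent functions $V_Y$ disagree. By Fubini's theorem and \eqref{box}, for a suitable $\xi$ they have area at most $C\omega/\rho$ per unit area. The surface density of $\widetilde G$ is at most one. Taking $\omega=\eta\rho$, we obtain
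\begin{equation}\label{macro}
\av{\widetilde G(V,\cdot)}\le\av{\mathcal F_k}+C\Bigl(\frac1J+\omega+\frac\omega\rho\Bigr)\le\gamma_{K_k^\#}(s)+C\eta .
\end{equation}
The function $V$ is periodic, $Z$-valued, and equal to $u_s$ outside a slab. By \eqref{relief} and $g\ge c$, we also have $\av{S_V}\le C$.

\step{Step 3. The bound from below.}
Extend $\Phi$ periodically to the cubes $Q_j$, and by the identity elsewhere. Put $W:=V\circ\Phi^{-1}$. Summing \eqref{flatest} over the cubes gives
\[
\av{G^\flat(W,\cdot)}\le\av{\widetilde G(V,\cdot)}+C\eta,\qquad\av{S_W}\le C.
\]
The piecewise constant functions $W_p(y):=W(x+p(y-x))$ tend to $u_s$ in $L^1(Q)$ as $p\to\infty$. Moreover $\rho^{1-n}G^\flat(W_p,Q)\to\av{G^\flat(W,\cdot)}$ and $\rho^{1-n}\MS(W_p,Q)\to\av{S_W}$. By \eqref{us}, the lower semicontinuity of $G$, and \eqref{flatest} again,
\[
\gamma(x,s)-C\eta\le\rho^{1-n}\liminf_pG(W_p\circ\Phi,Q)\le\av{G^\flat(W,\cdot)}+C\eta .
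\]
Together with \eqref{macro}, this gives the other half of \eqref{goal}.
\end{proof}

\begin{theorem}\label{real}
Let $(\Gamma,a_i,\gamma_i)$, $i=1,\dots,N$, be an admissible chain. For every sequence $\e_k\to0$ there are sets $K_k^1\subset\dots\subset K_k^N$ such that $K_k^i\to(a_i\HH\res\Gamma,G_i)$. In particular, each $G_i$ is lower semicontinuous.
\end{theorem}

\begin{proof}
Fix $j\in\N$. Choose $\Gamma_0\subset\Gamma$ with $\HH(\Gamma_0)<\infty$ and $\int_{\Gamma\setminus\Gamma_0}a_N\dH<1/j$, and let $\eta>0$ be small. For a.e.\ $x\in\Gamma_0$ take $\beta$ from Lemma \ref{flat}, with $M'=j$. Decrease it so that, for all the cubes $Q$ considered there,
\[
\HH(\Gamma_0\cap Q)\ge\tfrac12\rho^{n-1},\qquad\Bigl|\int_{\Gamma\cap Q}a_i\dH-a_i(x)\rho^{n-1}\Bigr|\le\eta\rho^{n-1}.
\]
By admissibility and Lemma \ref{small}, there are a rational $\nu_x$ with $|\nu_x-\nu_\Gamma(x)|<\beta$ and periodic cracks $K_x^1\subset\dots\subset K_x^N$ with this normal such that
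\[
|\alpha(K_x^i)-a_i(x)|+\sup_{s\le2j}|\gamma_{K_x^i}(s)-\gamma_i(x,s)|\le\eta .
\]
Apply Morse's covering theorem \cite{FoL} to the cubes $Q_\rho^{\nu_x}(x)\Subset\Om$ with $\rho<\beta$ and $\HH(\Gamma_0\cap\partial Q)=0$. We find finitely many cubes $Q_l=Q^{\nu_{x_l}}_{\rho_l}(x_l)$, with disjoint closures, such that the integral of $a_N$ over $\Gamma\setminus\bigcup_lQ_l$ is at most $2/j$. Note that $\sum_l\rho_l^{n-1}\le2\HH(\Gamma_0)$. Take $y_{l,k}\in\Z^n$ with $\e_ky_{l,k}\to x_l$, and set
\[
K_k^{i,j}:=\bigcup_lQ_l\cap\e_k(K_{x_l}^i+y_{l,k}).
\]
These sets increase with $i$. By Theorem \ref{static}, $K_k^{i,j}\to(\mu_i^j,G_i^j)$ as $k\to\infty$. The limit state lives on the flat pieces $Q_l\cap(x_l+\nu_{x_l}^\perp)$, where it has the constant values $\alpha(K^i_{x_l})$ and $\gamma_{K^i_{x_l}}$.

Let $\Phi_j$ be the map given by Lemma \ref{flat} in each $Q_l$, and the identity elsewhere. If $\eta$ is small enough, depending on $j$ and $\HH(\Gamma_0)$, then $\mu_i^j$ tends weakly$^*$ to $a_i\HH\res\Gamma$ as $j\to\infty$, $\Phi_j$ tends to the identity in $C^1$, and
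\begin{equation}\label{close}
|G_i(v\circ\Phi_j)-G_i^j(v)|\le\frac3j\bigl(\MS(v,\Om)+1\bigr)\qquad\text{for }v\in X(\Om),\ |v|\le j .
\end{equation}
All these functionals are bounded from below by $c\MS$ minus a constant independent of $j$. On sets bounded in $L^\infty$ and in $\MS$, \eqref{close} shows that $G_i$ is the uniform limit of the lower semicontinuous functionals $v\mapsto G_i^j(v\circ\Phi_j^{-1})$. Hence $G_i$ is lower semicontinuous. If $v_j\to v$ in $L^1$ with a uniform bound, then $v_j\circ\Phi_j\to v$, and \eqref{close} gives $G_i(v)\le\liminf_jG_i^j(v_j)$. Also $G_i^j(v\circ\Phi_j^{-1})\to G_i(v)$. Thus $G_i^j$ $\Gamma$-converges to $G_i$. We conclude by the diagonal argument of Remark \ref{diag}.
\end{proof}

\step{The effective evolution.}
Given a state, the quotient $\gamma(x,s)/s^2$ is nonincreasing in $s$ by \eqref{scal}. Its limit $\kappa(x)\in[0,+\infty]$ as $s\to0^+$ is the \emph{stiffness}. We set $\gamma(x,0):=0$. A function $v\in X(\Om)$ is \emph{elastic} for the state if $S_v\subset\Gamma$ and $\gamma(x,|[v]|)=\kappa(x)[v]^2$ a.e.\ on $S_v$. This is equivalent to
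\begin{equation}\label{elastic}
G(\theta v)\le\theta^2G(v)\qquad\text{for all }\theta\in(0,1).
\end{equation}
Indeed, the opposite inequality holds pointwise for the densities. So \eqref{elastic} forces equality a.e.\ for $\theta=1/2,1/3,\dots$, and this cannot happen on $S_v\setminus\Gamma$, because $g\ge c$.

\begin{definition}\label{eff}
An \emph{effective evolution} consists of states $(\Gamma,a_t,\gamma_t)$, with energies $G_t$ and stiffnesses $\kappa_t$, and of displacements $u(t)\in X(\Om)$, $t\in[0,T]$, such that:
\begin{itemize}
\item[(E1)] for all $t_1<\dots<t_N$, the states at these times form an admissible chain;
\item[(E2)] for every $t$, $u(t)$ minimizes $G_t+L_t$ and is elastic for the state at time $t$;
\item[(E3)] for every $t$, the total energy $\EE(t):=G_t(u(t))+L_t(u(t))+\int_\Gamma a_t\dH$ satisfies
\[
\EE(t)=\min(F+L_0)+\int_0^t\dot L_\tau(u(\tau))\dtau .
\]
\end{itemize}
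Almost evolutions $(u_k,K_k)$ \emph{converge} to it if, for every $t$,
\[
u_k(t)\to u(t)\text{ in }L^2(\Om),\qquad K_k(t)\to(a_t\HH\res\Gamma,G_t),\qquad E_{\e_k}(u_k(t))\to G_t(u(t)).
\]
\end{definition}

By truncation, (E2) implies $|u(t)|\le M$. It is convenient to add a time $0^-$, with $a_{0^-}:=0$ and $\gamma_{0^-}:=g(\cdot,\nu_\Gamma)$. Condition (E1) and \eqref{relief} imply, for $0^-\le\tau<t$,
\begin{equation}\label{order}
\gamma_t\le\gamma_\tau\le\gamma_t+a_t-a_\tau\qquad\text{a.e.\ on }\Gamma .
\end{equation}
Let $s_t:=|[u(t)]|$ on $\Gamma$. By \eqref{order}, the \emph{defect}
\[
d(\tau,t):=a_t+\gamma_t(s_t)-a_\tau-\gamma_\tau(s_t)
\]
is nonnegative. It measures how far the state at time $t$ is from being the cheapest way to reach the opening $s_t$ from the state at time $\tau$.

\begin{lemma}\label{energy}
Assume {\rm(E1)}. For each $t$, the functional $G_t+L_t$ has at most one elastic minimizer. If {\rm(E2)} also holds, then $u(t)\in L^2(\Om)$ and $G_t(u(t))$ are continuous in $t$ wherever the monotone function $t\mapsto\int_\Gamma a_t\dH$ is continuous. Moreover, for any sequence of partitions $0=t_0<\dots<t_p=t$ with vanishing mesh, and with $t_{-1}:=0^-$,
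\begin{equation}\label{lowen}
\EE(t)\ge\min(F+L_0)+\int_0^t\dot L_\tau(u(\tau))\dtau+\limsup\sum_{i=0}^p\int_\Gamma d(t_{i-1},t_i)\dH .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_t(v):=\int_\Om f(\nabla v)\dx+\int_{S_v}\kappa_t[v]^2\dH$ if $S_v\subset\Gamma$, and $H_t(v):=+\infty$ otherwise. Then $H_t\ge G_t$, with equality on elastic functions. So an elastic minimizer of $G_t+L_t$ also minimizes the strictly convex functional $H_t+L_t$, and it is unique.

Let $\tau_j\to t$, where $t$ is a continuity point. By \eqref{order}, $G_{\tau_j}\to G_t$ uniformly on $X(\Om)$. The functions $u(\tau_j)$ are bounded in $L^\infty$ and in $\MS$, so a subsequence converges to some $v$. By lower semicontinuity, $v$ minimizes $G_t+L_t$ and $G_{\tau_j}(u(\tau_j))\to G_t(v)$. Then \eqref{elastic} passes to the limit. Hence $v=u(t)$, which proves the continuity.

Testing the minimality at time $t_{i-1}$ with $u(t_i)$ gives
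\[
\EE(t_{i-1})\le\EE(t_i)-\int_{t_{i-1}}^{t_i}\dot L_\tau(u(t_i))\dtau-\int_\Gamma d(t_{i-1},t_i)\dH .
\]
Likewise, $\min(F+L_0)\le F(u(0))+L_0(u(0))=\EE(0)-\int_\Gamma d(0^-,0)\dH$. We add these inequalities. Since $u$ is bounded and continuous outside a countable set, \eqref{lowen} follows by dominated convergence.
\end{proof}

\begin{theorem}\label{conv}
Every sequence of almost evolutions has a subsequence, independent of $t$, that converges to an effective evolution.
\end{theorem}

\begin{proof}
By \eqref{A2}, the monotone functions $t\mapsto\HH(K_k(t))$ are uniformly bounded. By Helly's theorem we may assume that they converge at every $t$. Let $\mathcal T$ be a countable dense set that contains $0$, $T$ and the discontinuities of their limit. By Theorem \ref{static} and a diagonal argument, $K_k(t)\to(\mu_t,G_t)$ for all $t\in\mathcal T$.

If $t\notin\mathcal T$, choose $t'<t<t''$ in $\mathcal T$. By \eqref{basic}, any subsequential limit $(\mu,G)$ of $K_k(t)$ satisfies
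\begin{equation}\label{squeeze}
\mu_{t'}\le\mu\le\mu_{t''},\qquad G_{t''}\le G\le G_{t'}\le G_{t''}+(\mu_{t''}-\mu_{t'})(\overline\Om).
\end{equation}
The last term can be made arbitrarily small, so the limit is unique. Thus $K_k(t)\to(\mu_t,G_t)$ for every $t$. Let $\Gamma$ carry the rectifiable part of $\mu_T$. By Theorem \ref{local}, the corresponding states satisfy (E1).

For fixed $t$, the sequence $u_k(t)$ is precompact in $L^2$. Let $v$ be the limit of a subsequence. By \eqref{A1} and $\Gamma$-convergence, $v$ minimizes $G_t+L_t$ and $E_{\e_k}(u_k(t))\to G_t(v)$ along this subsequence. Since $S_{u_k(t)}\subset K_k(t)$,
\[
G_t(\theta v)\le\liminf_kF_{\e_k}(\theta u_k(t);K_k(t))=\theta^2G_t(v).
\]
So $v$ is elastic. By Lemma \ref{energy} it is uniquely determined. The whole sequence $u_k(t)$ therefore converges to a function $u(t)$ that satisfies (E2).

Passing to the limit in \eqref{A2} gives
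\[
\EE(t)+\Bigl(\mu_t(\overline\Om)-\int_\Gamma a_t\dH\Bigr)\le\min(F+L_0)+\int_0^t\dot L_\tau(u(\tau))\dtau .
\]
The term in brackets is nonnegative. Comparing with \eqref{lowen}, we obtain both $\mu_t=a_t\HH\res\Gamma$ and (E3).
\end{proof}

\begin{theorem}\label{converse}
For every effective evolution and every sequence $\e_k\to0$, there are almost evolutions that converge to it.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be a countable dense set that contains $0$, $T$ and the discontinuities of $t\mapsto\int_\Gamma a_t\dH$. Write it as an increasing union of finite sets $\mathcal T_j\ni0$. For fixed $j$, Theorem \ref{real} provides increasing cracks $K_k^j(t)\to(a_t\HH\res\Gamma,G_t)$, $t\in\mathcal T_j$.

Fix $t\in\mathcal T_j$, and let $v_k$, with $|v_k|\le M$, be such that $v_k/2$ is a recovery sequence for $u(t)/2$. Since $u(t)$ is elastic,
\[
E_{\e_k}(v_k)+4\HH(S_{v_k}\setminus K_k^j(t))\to4G_t(u(t)/2)=G_t(u(t))\le\liminf_kF_{\e_k}(v_k;K_k^j(t)).
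\]
Hence $\HH(S_{v_k}\setminus K_k^j(t))\to0$ and $E_{\e_k}(v_k)\to G_t(u(t))$. We set $u_k^j(t):=v_k$, and we add $S_{v_k}$ to the cracks at time $t$ and at all later times of $\mathcal T_j$. This does not change their limits.

By Remark \ref{diag}, we can let $j=j(k)\to\infty$ so slowly that $K_k^{j(k)}(t)$ converges for each $t\in\mathcal T$, and that
\[
\max_{t\in\mathcal T_{j(k)}}\Bigl(\|u_k^{j(k)}(t)-u(t)\|_{L^2}+\bigl|E_{\e_k}(u_k^{j(k)}(t))-G_t(u(t))\bigr|\Bigr)\to0 .
\]
Define $(u_k(t),K_k(t))$ as the value of this pair at the last time of $\mathcal T_{j(k)}$ not exceeding $t$. The convergences of Definition \ref{eff} hold for $t\in\mathcal T$. At the other times they follow from \eqref{squeeze} and from the continuity in Lemma \ref{energy}. The infima in \eqref{A1} and \eqref{A2} converge by $\Gamma$-convergence. Therefore (E2) gives \eqref{A1}, and (E3) gives \eqref{A2} by dominated convergence.
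\end{proof}

We finally describe how a point of the crack behaves. Let $m_t$ be the essential supremum of the family of functions $\{s_{t'}\colon t'\le t\}$, and $m_{\tau,t}$ that of $\{s_{t'}\colon\tau<t'\le t\}$. Each of them is the pointwise supremum of a countable subfamily. Let $a_{t^-}$ and $\gamma_{t^-}$ be the monotone limits along a sequence of times increasing to $t>0$.

\begin{theorem}\label{law}
For every effective evolution and all $\tau<t$, the following hold a.e.\ on $\Gamma$.
\begin{itemize}
\item[(i)] $a_t>0$ if and only if $m_t>0$, and in this case $a_t\ge c$ and $\kappa_t<\infty$.
\item[(ii)] $\gamma_t(s)=\kappa_ts^2$ for $0<s\le m_t$.
\item[(iii)] Where $m_\tau>0$,
\begin{equation}\label{griffith}
m_\tau^2\,(\kappa_\tau-\kappa_t)\le a_t-a_\tau\le m_{\tau,t}^2\,(\kappa_\tau-\kappa_t).
\end{equation}
In particular, $(a_t,\gamma_t)=(a_\tau,\gamma_\tau)$ where $m_{\tau,t}<m_\tau$.
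\item[(iv)] $a_t+\gamma_t(s_t)=a_{t^-}+\gamma_{t^-}(s_t)$. This also holds for $t=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By (E3) and \eqref{lowen}, $\sum_id(t_{i-1},t_i)\to0$ in $L^1(\Gamma)$ along any sequence of partitions of $[0,t]$ with vanishing mesh. The last term of the sum then tends to zero, which gives (iv).

Where $m_t=0$ the sum equals $a_t$, so $a_t=0$. Where $s_{t'}>0$ for some $t'\le t$, we have $\kappa_t\le\kappa_{t'}\le s_{t'}^{-2}$. Then $\gamma_t(0^+)=0$, and $a_t\ge c$ by \eqref{relief}. This proves (i).

Where $\kappa_{t_{i-1}}$ is finite, (E2) and the inequality $\gamma(s)\le\kappa s^2$ give
\[
a_{t_i}-a_{t_{i-1}}\le s_{t_i}^2(\kappa_{t_{i-1}}-\kappa_{t_i})+d(t_{i-1},t_i).
\]
Sum over the nodes in $(\tau,t]$ of partitions that contain $\tau$, and let the mesh vanish. We obtain the upper bound in \eqref{griffith}.

To prove (ii), let $t'\le t$ and consider the points where $s_{t'}>0$. By \eqref{order} and the bound just proved,
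\[
\gamma_t(s_{t'})\ge\kappa_{t'}s_{t'}^2-m_t^2(\kappa_{t'}-\kappa_t)
=\kappa_ts_{t'}^2-(m_t^2-s_{t'}^2)(\kappa_{t'}-\kappa_t)
\ge\kappa_ts_{t'}^2-\frac{m_t^2-s_{t'}^2}{s_{t'}^2}.
\]
At a.e.\ point we can let $s_{t'}\to m_t$ within a countable family. This gives $\gamma_t(m_t)\ge\kappa_tm_t^2$, and (ii) follows because $\gamma_t(s)/s^2$ is nonincreasing.

Finally, by (ii) and \eqref{order}, $\kappa_\tau m_\tau^2=\gamma_\tau(m_\tau)\le\kappa_tm_\tau^2+a_t-a_\tau$. This is the lower bound in \eqref{griffith}. If $m_{\tau,t}<m_\tau$, the two bounds force $\kappa_t=\kappa_\tau$ and $a_t=a_\tau$. Then $\gamma_t=\gamma_\tau$ by \eqref{order}.
\end{proof}

\section{Conclusions}

\noindent
Theorems \ref{conv}, \ref{converse} and \ref{law} together give the following result. The effective model of Definition \ref{eff} is built only from $f$ and from the cell problems \eqref{cell}, so it does not depend on the sequence $(\e_k)$.

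\begin{mtheorem}
Let $n\ge2$, let the composite and the loading be as in Section 2, and let $\e_k\to0$.
\begin{itemize}
\item[(a)] Every sequence of quasistatic evolutions of the composite, of incremental solutions with vanishing time step, or more generally of almost evolutions, has a subsequence that converges at every time to an effective evolution. In particular, effective evolutions exist.
\item[(b)] Every effective evolution is the limit of almost evolutions along the whole sequence $(\e_k)$.
\item[(c)] In every effective evolution, the crack at time $t$ is the set $\{m_t>0\}$ of the points that have been opened. On this set the surface energy density is $a_t+\kappa_t[u(t)]^2$. The state of a point does not change on a time interval in which its opening stays below, and away from, its previous maximum. In general it changes according to \eqref{griffith}.
\end{itemize}
\end{mtheorem}

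\medskip

Mechanically, \eqref{griffith} is Griffith's criterion for the bridges. While the opening grows continuously it reads $\mathrm da=-m^2\,\mathrm d\kappa$: the new microscopic crack is paid for by the energy that the inclusions release. At the largest opening the surface energy is
\[
a_t+\kappa_tm_t^2\ge g(m_t,\nu_\Gamma),
\]
by Theorem \ref{law}(ii) and \eqref{relief}. The difference between the two sides is the toughening that the $\Gamma$-limit $F$ does not see.

The mechanism of \cite{Bar} corresponds to two uses of Theorem \ref{law}(iv). A sound point that is suddenly opened to $s_1$ takes a state with $a+\gamma(s_1)=g(s_1,\nu)$. If it is then suddenly opened to $s_2$, its energy becomes $a+\gamma(s_2)$, in place of $g(s_2,\nu)$. The estimate in \cite{Bar} bounds the first quantity from below by almost $1/2+1/\sqrt2$, for suitable small $s_1$ and large $s_2$, while the second equals one. This is why the maximal opening alone cannot serve as the memory of the material.

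Some questions remain open. The local law may be multivalued, since different microscopic cracks can be equally convenient at one opening and behave differently later. By (b), each effective evolution is produced by vanishing errors in minimality and energy balance. We do not decide which ones are limits of \emph{exact} evolutions. We have also treated only scalar displacements and loading through a foundation. A Dirichlet condition would require a further constitutive set for the cracks that run along the loaded boundary, and linearized elasticity would require a substitute for the rounding of Lemma \ref{round}.

\end{document}
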